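\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Counting vortices in Bose-Einstein condensed gases by two-atom
interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairs of atoms drawn from three displaced copies of a condensate interfere
destructively in any uniform flow, but not around a vortex. We show in
mean-field theory that the resulting signal is quantized. For well-separated
vortices with winding numbers $m_j$, its total weight is $\sum|m_j|$, the
first moment of its spectrum is $\sum m_j$, and the full spectrum gives the
number of vortices of each winding number. Vortices may thus be counted, with
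their signs, without resolving the cores, any fringes, or even the distances
between the vortices.
\end{abstract}

\maketitle

Quantized vortices are now made routinely in dilute gases
\cite{Matthews99,Madison00}, and attention has moved to states containing
many of them at unknown positions. In the Berezinskii-Kosterlitz-Thouless
crossover \cite{Hadzibabic06} and in quantum turbulence \cite{Bradley26} one
wants to know how many vortices of each sign are present or, in three
dimensions, the length of vortex line. In this Letter we show that these
quantities can be obtained from total particle counts, with no image and no
reference condensate.

Most ways of detecting vortices rely on {\em imaging}. Bolda and Walls
\cite{Bolda98} showed that a vortex leaves a dislocation in the fringes
formed with a second condensate, so that its core need not be resolved, and
such dislocations were soon observed \cite{Inouye01,Chevy01}. The fringes
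must still be resolved, and those authors noted that their pattern could not
distinguish an $m=2$ vortex from two nearby $m=1$ vortices. Signs of
individual vortices have since been found by Bragg scattering \cite{Seo17}.
The most complete measurements to date map the velocity field, by shearing
interferometry \cite{Zhang26} or, in a single shot, by velocity-sensitive
two-photon transitions \cite{Kath26}. Line length has been measured by
magnifying the gas and imaging a slice \cite{Morris26}. All these methods
must separate the vortices in the image in order to count them.

Less can be learned {\em without imaging}. Vortices give the momentum
distribution a Porod tail \cite{Bray94,Nowak12}, whose amplitude is
proportional to $\sum m_j^2$. This is the closest precedent for our result,
since it counts unit vortices. However, the replacement
$\psi(\bx)\to\psi^*(-\bx)$ reverses every winding number and leaves the
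momentum distribution unchanged. No translation-invariant one-atom observable
can therefore tell vortices from antivortices. We use a two-atom observable.
Pair correlations were proposed by Goldstein, Wright and Meystre
\cite{Goldstein98} for a single vortex on the trap axis, using two localized
detectors. Our observable is instead the spin-singlet pair amplitude of a
spin-1 gas. Photoassociation lines that select this channel are known
\cite{Hamley09}, and destructive interference between its two pathways has
been observed \cite{Blasing18}. We also borrow two ideas from optics: the
rotational Doppler shift \cite{Courtial98}, and the connection between
vorticity and the local angular momentum spectrum \cite{Juchtmans16}.

We consider a planar gas of background density $n$, and set $\hbar=M=1$. The
Gross-Pitaevskii (GP) equation is
\be
i\partial_t\psi=-\tfrac12\nabla^2\psi+g(|\psi|^2-n)\psi ,
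\ee
with healing length $\xi=(2gn)^{-1/2}$. With $z=x+iy$, a state with finitely
many vortices has the form
\be
\psi=\sqrt n\,fe^{i\theta},\qquad
\theta=\sum_j m_j\arg(z-z_j)+\chi ,
\label{state}
\ee
where $\chi$ is single valued and includes sound and any uniform flow. The
state need not be stationary. We write $\rho=f^2-1$ and $\bv=\nabla\theta$,
and let $R(\bx)$ be the distance to the nearest core. We assume that
$|\rho|\le1$, that $f$ and $\theta$ are smooth away from the cores with
gradients $O(1/R)$ near them, and that $\rho$, $\nabla f$ and $\nabla\bv$ are
$O(|z|^{-2})$ at infinity. Let $\nu_m$ be the number of vortices of winding
number $m$, let $N=\sum|m_j|$, and suppose that $|m_j|\le m_*$ and that the
cores are at least $d$ apart.

The atoms have spin 1 and start in a stretched state. A $\pi/2$ rotation
gives the components $\sigma=1,0,-1$ the amplitudes
$C_\sigma=1/2,\,1/\sqrt2,\,1/2$. A field gradient, with potential
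$\sigma\ddot\bb\cdot\bx$, then displaces them. For equal scattering lengths
the substitution
\be
\Psi_\sigma=C_\sigma e^{-i\sigma\dot\bb\cdot\bx-i\sigma^2\gamma}
\phi_\sigma(\bx+\sigma\bb,t),\qquad \dot\gamma=\tfrac12\dot\bb^2 ,
\ee
removes the force from the coupled GP equations, leaving
\be
i\partial_t\phi_\sigma=-\tfrac12\nabla^2\phi_\sigma
+g(n_{\rm tot}-n)\phi_\sigma ,
\label{comoving}
\ee
where $n_{\rm tot}$ is the total density. The phase $\gamma$ is to be
cancelled by a quadratic Zeeman shift. We work in the impulsive limit
$\phi_\sigma=\psi$, and return to its accuracy below. The singlet amplitude
is then $2\Psi_1\Psi_{-1}-\Psi_0^2=nA/2$, where
\be
A=\frac{\psi(\bx+\bb)\,\psi(\bx-\bb)-\psi(\bx)^2}{n}.
\label{A}
\ee
This vanishes for a uniform flow of any speed.

Now let $\bb=b(\cos\alpha,\sin\alpha)$ rotate, with $\alpha=\Omega t$, and
expand $A=\sum_lA_l(\bx)e^{2il\alpha}$. We write $\langle\cdot\rangle$ for
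the average over $\alpha$, and define
\be
\av{F}=\frac{1}{2\pi b^2}\int\langle F\rangle\,d^2x,\qquad
I_l=\av{|A_l|^2}.
\ee
To first order in the association coupling, the molecular field is the time
integral of the singlet amplitude times the drive. A square pulse lasting
half a turn, tuned to the sideband at $2l\Omega$, therefore selects $A_l$.
It produces $KI_l$ molecules on average, where $K$ is a calibration constant.
A line too broad to resolve the sidebands measures $\sum I_l=\av{|A|^2}$.

Our main result is that, for $\xi\ll b\ll d$ and weak sound,
\be
S_0\equiv\sum_lI_l\simeq\sum_j|m_j|,\qquad
S_1\equiv\sum_l2l\,I_l\simeq\sum_jm_j ,
\label{sumrules}
\ee
and that the $I_l$ determine every $\nu_m$. For unit vortices, in particular,
$\nu_{\pm1}\simeq(S_0\pm S_1)/2$. The errors are controlled by three numbers,
\be
\eta=\frac{4m_*b^2}{d^2},\qquad s=\av{X^2},\qquad h=\av{\rho^2},
\ee
where $X=\chi(\bx+\bb)+\chi(\bx-\bb)-2\chi(\bx)$. They measure the crowding
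of the vortices, the sound, and the density variations; vortex cores give
$h\sim N\xi^2/b^2$. A superscript $\circ$ will denote a quantity evaluated
with $f=1$. We prove that
\be
S_1^\circ=\sum_jm_j
\label{S1}
\ee
exactly, for all positions of the vortices and all $\chi$. For $\eta\le1/4$
we prove that
\be
|S_0^\circ-N|\le3\epsilon N+2s,\qquad \epsilon=3\eta^2+110\eta^3 ,
\label{S0}
\ee
and that the bound is $\epsilon N$ when $s=0$. The relative error from
crowding is thus of fourth order in $b/d$, however many vortices there are.
For unit vortices with $d=10b$, $\epsilon<0.012$.

We begin with one vortex. Put $q(\varphi)=2-2\cos\varphi$ and
$c=be^{i\alpha}$. From Eqs.~(\ref{state}) and (\ref{A}),
\be
A^\circ=e^{2i\theta}\big(e^{i(\Phi+X)}-1\big),\qquad
|A^\circ|^2=q(\Phi+X),
\label{Acirc}
\ee
where $\Phi=\sum_j\Phi_j$ and
\be
\Phi_j=m_j\arg(1-w_j),\qquad w_j=\frac{c^2}{(z-z_j)^2}.
\ee
The map $z\to w_j$ is two-to-one and takes the area element to
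$b^2d^2w/(2|w|^3)$. Set $1-w=\lambda e^{i\varphi}$. The radial integral is
elementary,
\be
\int_0^\infty\frac{\lambda\,d\lambda}
{(1-2\lambda\cos\varphi+\lambda^2)^{3/2}}=\frac{1}{1-\cos\varphi},
\ee
and the angular integral is that of the Fej\'er kernel:
\be
\int q(\Phi_j)\,d^2x
=b^2\!\int_{-\pi}^{\pi}\frac{1-\cos m_j\varphi}{1-\cos\varphi}\,d\varphi
=2\pi b^2|m_j| .
\label{single}
\ee
This holds for every length and direction of $\bb$. The weight is exactly
linear in $|m_j|$, unlike the kinetic energy or the Porod tail.

The signed sum rule is topological. Let subscripts $\pm$ denote values at
$\bx\pm\bb$, and let $W_r(\bx)$ be the total winding number within a distance
$r$ of $\bx$. For $l\ne0$, $A^\circ$ has the same Fourier coefficients as
$e^{i(\theta_++\theta_-)}$. Parseval's theorem then gives
\be
\sum_l2l\,|A^\circ_l|^2
=\big\langle\partial_\alpha(\theta_++\theta_-)\big\rangle=2W_b(\bx),
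\label{degree}
\ee
an instance of the Fourier formula for the degree of a circle map
\cite{Brezis06}. Each vortex contributes $2m_j$ over a disc of area
$\pi b^2$, which proves Eq.~(\ref{S1}). The sum and integral may be exchanged
because $\sum|2l||A_l|^2\le
\langle|A|^2\rangle^{1/2}\langle|\partial_\alpha A|^2\rangle^{1/2}$. This
bound decays as $|z|^{-4}$ and has only inverse square root singularities, on
the circles $|z-z_j|=b$.

The unsigned sum rule requires more care, since the flows of different
vortices have long range. From here on we take $\eta\le1/4$. Surround the
cores by disjoint discs $D_j$ of radius $r=d/2\ge2b$. Let $\Lambda$ equal
$\Phi_j$ in $D_j$ and zero outside the discs. Let $G_j$ equal
$m_j\ln(1-w_j)$ outside $D_j$ and zero inside. With $H_j={\rm Im}\,G_j$ and
$H=\sum H_j$, we have $\Phi=\Lambda+H$. Three facts are needed.

First, the far fields $H_j$ are mutually orthogonal. Take $z_j=0$. Outside
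$D_j$ let $F_j$ be the holomorphic primitive of $G_j$ that vanishes at
infinity, and extend it inside as $F_j(r^2/\bar z)$. Then $F_j$ is
continuous, $\partial_zF_j=G_j$ on both sides of the boundary, and
$\partial_{\bar z}F_j$ is supported in $D_j$, where it equals
$-(r/\bar z)^2G_j(r^2/\bar z)$. For $|w|\le1/4$ we have
$|\ln(1-w)|\le\kappa_0|w|$ with $\kappa_0=4\ln(4/3)<1.151$, so
\be
|\partial_{\bar z}F_j|\le\kappa_0|m_j|b^2/r^2 .
\label{dbar}
\ee
The map $\partial_{\bar z}F\to\partial_zF$ is the Beurling transform. It is
unitary on $L^2$, being a Fourier multiplier of modulus one. Its norm on
$L^p$, $p\ge2$, is at most $1.575(p-1)$ \cite{Banuelos08}. Since the discs
are disjoint, $\av{G_iG_j^*}=0$ for $i\ne j$. Also
$\langle G_iG_j\rangle=0$ for all $i,j$, because only positive powers of $c$
occur. Using Eq.~(\ref{dbar}) with $p=2$ and $p=4$, we obtain
\begin{align}
\av{H^2}&=\sum_j\av{H_j^2}\le\tfrac14\kappa_0^2\eta N\le\tfrac13\eta N,
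\label{H2}\\
\av{H^4},\ \sum_j\av{H_j^4}&\le\tfrac12(4.725\kappa_0)^4\eta^3N
\le440\eta^3N .
\label{H4}
\end{align}

Second, the near and far fields overlap little. The unit vector
$(1-w)/|1-w|$ lies within $2|w|$ of 1, so
$q(\Phi_j)\le4\min(1,m_j^2b^4/|z-z_j|^4)$. This majorant decreases with
radius and has integral $8\pi|m_j|b^2$. In $D_j$ the function $H$ is
harmonic, so the circular means of $H^2$ increase with radius. By Chebyshev's
integral inequality we may replace the majorant by its mean over $D_j$, which
is at most $8\eta$. Hence
\be
\av{q(\Lambda)H^2}\le8\eta\av{H^2}\le\tfrac83\eta^2N .
\label{overlap}
\ee

Third, the linear cross terms vanish:
\be
\av{H\sin\Lambda}=\av{X\sin\Lambda}=\av{XH}=0 .
\label{cross}
\ee
To see this, rotate or reflect $\bx-\bx_j$ and $\bb$ together. Both $H_j$ and
the restriction of $\sin\Phi_j$ to $D_j$ are invariant under the rotations
and odd under the reflections. When either is integrated against $X$, we may
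average over rotations, and so replace $\chi$ by its circular average about
$\bx_j$. Then $X$ is even under reflections and the integral is zero. The
same argument applies to $H$ in $D_j$, where it is the second difference of
the phase of the other vortices.

We now combine these facts with the identity
\be
q(\Lambda+H)=q(\Lambda)+q(H)-\tfrac12q(\Lambda)q(H)+2\sin\Lambda\sin H .
\ee
Equation (\ref{single}) says that $N=\av{q(\Lambda)}+\sum\av{q(H_j)}$. By
Eqs.~(\ref{H2}) and (\ref{cross}),
\begin{align}
\av{q(\Phi)}-N={}&\av{q(H)-H^2}+\sum_j\av{H_j^2-q(H_j)}\nonumber\\
&-\tfrac12\av{q(\Lambda)q(H)}\nonumber\\
&+2\av{(\sin H-H)\sin\Lambda}.
\end{align}
Since $0\le\varphi^2-q(\varphi)\le\varphi^4/12$, the first two terms have
opposite signs and together have modulus at most $440\eta^3N/12$. The third
has modulus at most $\frac12\av{q(\Lambda)H^2}$. The fourth is bounded by
$\frac13\av{|H^3\sin\Lambda|}\le
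\frac12\av{q(\Lambda)H^2}+\frac1{18}\av{H^4}$. Equations (\ref{H4}) and
(\ref{overlap}) now give $|\av{q(\Phi)}-N|\le\epsilon N$.

To include sound, note that $|q(\Phi+X)-q(\Phi)-2X\sin\Phi|\le X^2$. By
Eq.~(\ref{cross}), $\av{X\sin\Phi}=\av{XY}$, where
$Y=\sin(\Lambda+H)-\sin\Lambda-H$. Taylor's theorem gives
$|Y|\le\frac12q(\Lambda)|H|+\frac12H^2$. As $q\le4$,
\be
\av{Y^2}\le2\av{q(\Lambda)H^2}+\tfrac12\av{H^4}\le2\epsilon N .
\ee
Thus $2|\av{XY}|\le s+2\epsilon N$, which completes the proof of
Eq.~(\ref{S0}).

Next we restore the cores and other density variations. The product $f_+f_-$
lies between $f_+^2$ and $f_-^2$, so
$|A-A^\circ|\le\max(|\rho_+|,|\rho_-|)+|\rho|$. Therefore
\be
\big|\sqrt{S_0}-\sqrt{S_0^\circ}\big|\le\av{|A-A^\circ|^2}^{1/2}
\le(1+\sqrt2)\sqrt h .
\label{dens0}
\ee
The average in Eq.~(\ref{degree}) acquires the weight
$(1+\rho_+)(1+\rho_-)$. Write
$\partial_\alpha(\theta_++\theta_-)=\bb'\cdot(\bv_+-\bv_-)$, where
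$\bb'=\partial_\alpha\bb$. In the term linear in $\rho_+$, change variables
to $\by=\bx+\bb$ and use $\langle\bb'\rangle=0$ and
$-\langle\bb'\cdot\bv(\by-2\bb)\rangle=W_{2b}(\by)/2$. The term linear in
$\rho_-$ is equal to it, so
\be
S_1=\sum_jm_j+\av{\rho W_{2b}}
+\av{\rho_+\rho_-\bb'\cdot(\bv_+-\bv_-)} .
\label{S1exact}
\ee
Choose $\kappa$ and a constant velocity $\bv_0$ such that
$|\bv-\bv_0|\le\kappa/\min(b,R)$. Then, with $C$ a numerical constant,
\be
\Big|S_1-\sum_jm_j\Big|\le\sqrt{2m_*Nh}+2\kappa h+C\kappa\sqrt{Nh}.
\label{dens1}
\ee
The first term is the Cauchy-Schwarz bound on $\av{\rho W_{2b}}$. The last
term of Eq.~(\ref{S1exact}) is at most
$2b\av{|\rho_+\rho_-||\bv_+-\bv_0|}$, and the region $R_+\ge b$ contributes
at most $2\kappa h$ to this. In the region $R_+<b$ we use $|\rho_+|\le1$ and
average $b/R_+$ over $\alpha$ at fixed $\bx-\bb$. For each vortex this gives
a function supported within $3b$ of the core, with only a logarithmic
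singularity and squared integral $O(b^2)$. These supports have bounded
overlap, so Cauchy-Schwarz gives the third term.

These bounds allow arbitrary density waves. If the density varies only
because of the cores, so that $\rho=O(\xi^2/R^2)$, the corrections are of
second order. We have exactly
\be
|A|^2=(f_+f_--f^2)^2+f_+f_-f^2|A^\circ|^2 .
\ee
The first term contributes $O(h)$. The factor $f_+f_-f^2-1$ is
$O(\xi^2/b^2)$ where $R>2b$, and its modulus integrates to
$O(\xi^2\ln(b/\xi))$ over each remaining disc. Similarly, in
Eq.~(\ref{S1exact}), $\rho_-=O(\xi^2/b^2)$ wherever $R_+<b$. At fixed
$\kappa$ and $m_*$, the cores therefore change both sums by
$O((N+s)(\xi/b)^2\ln(b/\xi))$.

We now turn to vortices with $|m|>1$. The two sums are the same for an $m=2$
vortex as for two $m=1$ vortices, but the spectra differ. Let $I_l^{(m)}$ be
the spectrum of a single vortex with $f=1$ and $\chi=0$, and let
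$J_l=\sum_m\nu_mI_l^{(m)}$. Then
\be
\Big(\sum_l\big(\sqrt{I_l}-\sqrt{J_l}\big)^2\Big)^{1/2}\le\Delta ,
\label{add}
\ee
where $\Delta=2\sqrt{\eta N/3}+\sqrt s+(1+\sqrt2)\sqrt h$. This follows from
three uses of the triangle inequality. We pass from $A$ to $A^\circ$ by
Eq.~(\ref{dens0}). We then pass to $e^{2i\theta}(e^{i\Lambda}-1)$, which
differs from $A^\circ$ by at most $|H|+|X|$. The factor $e^{2i\theta}$ does
not depend on $\alpha$, so this function has the summed spectra of isolated
vortices cut off at radius $r$. Removing the cutoffs costs at most
$(\sum\av{H_j^2})^{1/2}$, and Eq.~(\ref{H2}) gives the result.

The single-vortex spectra can be reduced to one integral. Let $w=ue^{i\beta}$
and let $B_l(u)$ be the coefficient of $e^{il\beta}$ in $(1-w)^m/|1-w|^m$.
For $l\ne0$, the change of variables used above gives
$I_l^{(m)}=\frac12\int_0^\infty|B_l|^2u^{-2}du$. The Mellin transform
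$\int_0^\infty B_l\,u^{-3/2-2i\tau}du$ is $1/(2\pi)$ times a complex beta
integral \cite{beta}. Parseval's theorem for this transform, with the
reflection formula for $\Gamma$, yields
\begin{align}
I_l^{(m)}=\frac{m^2}{32\pi}\int_{-\infty}^{\infty}\!d\tau\,
&\left|\frac{\Gamma(\frac{|l|}2-\frac14+i\tau)}
{\Gamma(\frac{|l|}2+\frac54+i\tau)}\right|^2\nonumber\\
\times&\left|\frac{\Gamma(\frac{|l-m|}2+\frac14+i\tau)}
{\Gamma(\frac{|l-m|}2+\frac34+i\tau)}\right|^2 .
\label{spectrum}
\end{align}
As a check, for $m=2$ a geometric series gives $|B_1|=\min(u,1/u)$, and both
expressions give $I_1^{(2)}=2/3$.

These spectra are linearly independent. Take finitely many coefficients
$y_m$, $m\ne0$, not all zero. By the Vandermonde determinant there is a least
$k\ge0$ with $\mu_k=\sum y_mm^{k+2}\ne0$. Put
$\zeta=l/2+i\tau=|\zeta|e^{i\vartheta}$. As $l\to+\infty$, the two factors in
Eq.~(\ref{spectrum}) are $|\zeta|^{-3}$ and $|\zeta-m/2|^{-1}$, with relative
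errors $O(1/|\zeta|)$. These Stirling expansions are uniform in $\tau$ and
may be differentiated. Expand the exact second factor in powers of $m$. The
terms below order $k$ cancel in the sum over $m$, and the coefficient of
$m^k$ is $2^{-k}P_k(\cos\vartheta)|\zeta|^{-k-1}+O(|\zeta|^{-k-2})$, where
$P_k$ is the Legendre polynomial. Hence
\begin{align}
\sum_my_mI_l^{(m)}={}&\frac{\mu_k}{4\pi l^{k+3}}
\int_{-\pi/2}^{\pi/2}\!P_k(\cos\vartheta)\cos^{k+2}\!\vartheta\,d\vartheta
\nonumber\\
&+O(l^{-k-4}).
\end{align}
The integrand has period $\pi$. Its two factors are cosine polynomials with
nonnegative coefficients, and both contain $\cos k\vartheta$. The integral is
therefore positive, and the combination cannot vanish for all $l$.

It follows that there are $2m_*$ sidebands for which the matrix $I_l^{(m)}$,
$0<|m|\le m_*$, is invertible. By Eq.~(\ref{add}),
$\sum|I_l-J_l|\le\Delta(2\sqrt N+\Delta)$. Those $2m_*$ intensities thus give
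every $\nu_m$ with error at most $C'\Delta(2\sqrt N+\Delta)$, where $C'$
depends only on $m_*$. When this is below $1/2$, rounding gives the exact
integers. The case $k=0$ shows that $I_l^{(m)}\sim m^2/(8l^3)$, so the
spectral wings of an $m=2$ vortex are twice those of two $m=1$ vortices.

The method also measures line length in three dimensions. Consider a bounded
region containing disjoint smooth closed vortex lines of lengths $L_j$, and
neglect the core size. Assume that $\nabla\bv=O(R^{-2})$, and that
$\theta-m_j\varphi$ is continuous at line $j$, where $\varphi$ is the angle
around it. Then $|A^\circ|^2$ is bounded by a multiple of $\min(1,b^4/R^4)$,
and the region outside fixed tubes about the lines contributes $O(b^4)$.
Inside the tubes, measure the normal coordinates in units of $b$. As $b\to0$,
$|A^\circ|^2$ tends to its planar form, with $\bb$ replaced by its projection
on the normal plane. Dominated convergence and Eq.~(\ref{single}) give
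\be
\lim_{b\to0}\frac{1}{2\pi b^2}\int|A^\circ|^2d^3x
=\sum_j|m_j|\oint\big(1-(\hat{\mathbf t}\cdot\hat\bb)^2\big)\,d\ell ,
\ee
where $\hat{\mathbf t}$ is the tangent. The sum over three orthogonal
directions of $\bb$ is $2\sum|m_j|L_j$, however the lines are bent or
oriented.

In an experiment the simplest measurement is $S_0$, for which a broad singlet
line suffices. Resolving the sidebands needs a linewidth below $\Omega$, as
in two-photon association, and one weak pulse for each sideband. The walls of
the trap can be excluded by illuminating only an interior region containing
the discs $D_j$. This lowers $S_0^\circ$ by at most
$\av{(H+X)^2}\le\eta N/3+s$, and leaves Eqs.~(\ref{S1}) and (\ref{add})
intact. The counts are Poissonian, so the shot noise in $I_l$ is
$\sqrt{I_l/K}$, whatever the optical resolution. If the pulse would convert a
small fraction $p$ of a pure $\sigma=0$ condensate, then $K=\pi pnb^2/4$.
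Displacements of $4\,\mu$m in $150\,\mu$s have been achieved in a gas with
$n\approx40\,\mu{\rm m}^{-2}$ and $\xi\approx0.35\,\mu$m \cite{Zhang26}. With
$p=0.1$, these values give about 50 molecules per vortex. We have not
simulated a complete sequence, and rotating the displacement while holding
$\gamma$ stable will be demanding. The scheme also gives no positions unless
the molecules are imaged, and it does not separate vortices closer than about
$b$.

We have assumed that the condensate is frozen during the measurement. The
error can be bounded if $|\phi_\sigma|^2$ stays below some $n_1$. Work in the
frame with no flow at infinity, and let
$\delta=\max_\sigma\|\phi_\sigma-\psi\|$, with $L^2$ norms. Equation
(\ref{comoving}) gives
\be
\dot\delta\le\tfrac12\|\nabla^2\psi\|+gn\sqrt{n_1}\,\|\rho\|+2gn_1\delta ,
\ee
and $A$ changes in norm by at most $4\sqrt{n_1}\,\delta/n$. For a state
dominated by vortex cores and a duration $t\lesssim1/(gn_1)$, this adds a
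term of order $\sqrt N\,gnt\,\xi/b$ to $\Delta$. We have also neglected the
motion of the molecules during the pulse.

Thermal phase fluctuations make $s$ grow with the illuminated area, but their
mean effect is simple. Suppose that $X$ has a symmetric distribution,
independent of the vortices and of $\bx$ and $\alpha$, and let $V$ be the
mean of $\cos X$. By Eq.~(\ref{Acirc}) the mean of $|A^\circ|^2$ is
$2(1-V)+Vq(\Phi)$. A vortex-free sample thus calibrates both the background
and the contrast, while $S_1^\circ$ is unchanged in every realization.
Quantum depletion and collisions between the moving copies add backgrounds
that lie outside the GP equation. We expect both to favor weak interactions
during the sequence, and they remain to be calculated.

\end{document}
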